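\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Sym}{Sym}

\title{Secants of cominuscule orbits and geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Manivel and Micha\l ek that describes the secant of a minuscule and cominuscule variety, chart by chart, as an affine space times a cone parameterized by generalized determinants. We regard the representation as a commutative algebra, in which the theorem amounts to adding two geometric series. The tangential variety is treated in the same way. The minuscule hypothesis is not needed.
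\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the main theorem of \cite{MM15}, on the local structure of secant varieties of minimal orbits. The example to keep in mind is the Grassmannian $G(k,n)$. Its big cell is the image of
$$a\mapsto(1,\ \text{entries of }a,\ 2\times2\text{ minors of }a,\ \dots),$$
where $a$ is a $k\times(n-k)$ matrix. The ambient space $\bigwedge^k\C^n$ carries a commutative multiplication for which the vector of $j\times j$ minors is $a^j/j!$. So the map above is just
$$a\mapsto e^a,$$
and the general point of a secant line is $te^a+(1-t)e^b$.

The same holds for the closed orbit $Y\subset\PP(V)$ in any cominuscule representation, where the coordinates of $e^a$ are called generalized determinants. We write $\sigma(Y)$ for the closure of the union of the lines through two points of $Y$, and $\tau(Y)$ for the union of the embedded tangent spaces of $Y$. The following statement is due to Manivel and Micha\l ek \cite[Theorem 3.4]{MM15}, who assume in addition that $V$ is minuscule.

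\begin{mainthm}[Theorem \ref{thm:main}]
Let $Y\subset\PP(V)$ be the minimal orbit in a cominuscule representation. Let $\widehat M$ be the affine cone over the projective variety parameterized by the generalized determinants of degree at least two. Then $\sigma(Y)$ has an open cover by complements of hyperplane sections, each isomorphic to $\C^{\dim Y}\times\widehat M$.
\end{mainthm}

We also recover their description of $\tau(Y)$ and of the local equations of both varieties, in Proposition \ref{prop:tangent} and Corollary \ref{cor:ideals}. The proofs apply as they stand to all homogeneous embeddings of products of cominuscule varieties.

Our method is to multiply the component of degree $j$ by $j!$, which turns the exponential $e^a$ into the geometric series $1/(1-a)$. A point of a secant line becomes a sum of two fractions. After a translation, the reciprocal of this sum displays the cone at once. This computation, carried out in Lemma \ref{lem:secant}, is the only one that the Main Theorem requires.

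Let us compare this with earlier work. Sturmfels and Zwiernik \cite{SZ13} used the generating function of classical cumulants to describe the tangential variety of $(\PP^1)^n$. Coordinates adapted to the secant of a Segre product were found by Micha\l ek, Oeding and Zwiernik \cite{MOZ15}, see also \cite{CCMRZ}. They were extended to the present setting in \cite{MM15}, and to Segre--Veronese varieties in \cite{KMZ20}. The proofs in \cite{MOZ15,MM15,KMZ20} compute one coordinate at a time, through sums over subsets and over partitions. They end with a polynomial identity, established by induction in \cite[Lemma 3.1]{MOZ15}. In \cite{MM15} one needs moreover a system of compatibility constants, a monomial expansion of the generalized determinants and a generalized Laplace formula. None of these steps occurs below. For the orbits and the singular locus of $\sigma(Y)$, obtained by other methods, we refer to Galgano \cite{Gal24}.

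The isomorphism that we use is, up to sign, the one of \cite{MM15}; see Remark \ref{rem:compare}. What we contribute is its closed form and the resulting proof, and the ingredients have known sources. Viewing a cyclic module over a vector group as a local algebra is the idea behind the Hassett--Tschinkel correspondence \cite{HT99}, and the graded case is close to \cite{FH20}. Passing from a moment series $f$ to $1-1/f$ is how Speicher and Woroudi \cite{SW97} obtain Boolean cumulants, and the one variable case of Lemma \ref{lem:secant} is the familiar computation of these for a two-point distribution. The final rescaling of the parameters is that of \cite{MOZ15}.

\section{Generalized determinants and the exponential}

\subsection{Cominuscule representations as algebras}
Let $G$ be a connected semisimple complex group with Lie algebra $\g$. Fix a Cartan subalgebra $\h$ and a system of simple roots. Let $V$ be an irreducible representation with highest weight $\lambda$ and highest weight vector $v$, and let $Y=G[v]\subset\PP(V)$ be the minimal orbit. Denote by $\p\subset\g$ the parabolic subalgebra stabilizing $\C v$. The root spaces not contained in $\p$ span a subalgebra $\n$, with $\g=\n\oplus\p$ and $\dim\n=\dim Y$. Our only assumption in what follows is:
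\begin{equation}\label{eq:hyp}
\text{there is }H\in\h\text{ such that }[H,a]=-a\text{ for all }a\in\n.
\end{equation}

Every cominuscule representation satisfies it. Indeed, $\lambda$ is then the fundamental weight of a simple root $\alpha$ whose coefficient in any root is $-1$, $0$ or $1$. The roots of $\n$ are those with coefficient $-1$, and we take for $H$ the fundamental coweight of $\alpha$. Condition \eqref{eq:hyp} is also preserved when $\lambda$ is replaced by a positive multiple, and under external tensor products.

\begin{lemma}\label{lem:algebra}
The space $V$ is a commutative graded algebra $\bigoplus_{j\ge0}V_j$, with unit $v$ and $V_0=\C v$, such that $a\mapsto av$ is an isomorphism $\n\to V_1$ and multiplication by $av$ is the action of $a$. Each weight space of $V$ lies in one of the $V_j$.
\end{lemma}

\begin{proof}
On $[\n,\n]\subset\n$ the operator $\operatorname{ad}H$ acts both by $-2$ and by $-1$, so $\n$ is abelian. By the Poincar\'e--Birkhoff--Witt theorem, $V=U(\n)U(\p)v=\Sym(\n)v$. Thus $V$ is the quotient of the polynomial ring $\Sym(\n)$ by the annihilator of $v$, which is an ideal. The element $H$ acts on $V_j=\Sym^j(\n)v$ by the scalar $\lambda(H)-j$. Hence the $V_j$ are the eigenspaces of $H$, which gives the grading and the last assertion. Finally $\n\to V_1$ is injective because $\n\cap\p=0$.
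\end{proof}

From now on we write $v=1$ and $\n=V_1$. We work in the affine chart
$$\A=\PP(V)\setminus\PP(V_{\ge1})=1+V_{\ge1}.$$
The ideal $V_{\ge1}$ is nilpotent, so all the power series below are finite sums. In particular the elements of $\A$ are invertible, and $x\mapsto1/x$ is a polynomial map on $\A$.

\subsection{Determinants as powers}
Choose a basis of $V$ that consists of weight vectors and contains $v$. As in \cite{MM15}, the \emph{generalized determinants} of $a\in\n$ are the coordinates of $\exp(a)v$ in this basis. By Lemma \ref{lem:algebra},
$$\exp(a)v=e^a=\sum_{j\ge0}\frac{a^j}{j!},$$
so the generalized determinants of degree $j$ are the coordinates of $a^j/j!\in V_j$.

\begin{df}[$D$, $M$, $\widehat M$]
The generalized determinants of degree at least two are the coordinates of the map
$$D:\n\to V_{\ge2},\qquad D(a)=e^a-1-a.$$
We let $M$ be the closure of $D(\n)$, and $\widehat M$ the closure of $\{cD(a):c\in\C,\ a\in\n\}$.
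\end{df}

Thus $\widehat M$ is the cone in the Main Theorem. (If $V_{\ge2}=0$ it is a point.)

The set of all $e^a$ is the graph of $D$, hence a closed subvariety of $\A$ of dimension $\dim Y$. It lies in the irreducible variety $Y\cap\A$, and therefore
\begin{equation}\label{eq:cell}
Y\cap\A=\{e^a:a\in\n\}.
\end{equation}

\begin{exm}
For $G(k,n)$ the algebra is $\bigoplus_j\bigwedge^j\C^k\otimes\bigwedge^j\C^{n-k}$, with the wedge product on each factor, and $a^j/j!$ lists the $j\times j$ minors of $a$. For a spinor variety it is the even part of an exterior algebra, and $a^j/j!$ lists the $2j\times2j$ subpfaffians of the skew-symmetric matrix $a$.
\end{exm}

\section{The secant and tangential varieties through geometric series}

\subsection{Cumulants in closed form}
Let $L$ be the linear automorphism of $V$ that multiplies $V_j$ by $j!$. For $a\in\n$ we have
\begin{equation}\label{eq:L}
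L(e^a)=\frac1{1-a},\qquad L(D(a))=\frac{a^2}{1-a}.
\end{equation}

\begin{df}[$\Phi$]
For $x\in\A$, with component $x_1\in\n$ in degree one, define $y$ and $z$ by
$$y=e^{-x_1}x,\qquad L(z)=1-\frac1{L(y)},$$
and put $\Phi(x)=(x_1,z)$.
\end{df}

The element $y$ has no component of degree one, and the set $1+V_{\ge2}$ is stable under $L^{\pm1}$ and under inversion. So $z\in V_{\ge2}$, and
$$\Phi:\A\to\n\times V_{\ge2}$$
is an isomorphism of varieties, with inverse $(x_1,z)\mapsto e^{x_1}L^{-1}\big(1/(1-L(z))\big)$.

\subsection{The secant}
\begin{lemma}\label{lem:secant}
For $a,b\in\n$ and $t\in\C\setminus\{\frac12\}$,
$$\Phi\big(te^a+(1-t)e^b\big)=\Big(ta+(1-t)b,\ \ \frac{t(1-t)}{(1-2t)^2}\,D\big((1-2t)(a-b)\big)\Big).$$
\end{lemma}

\begin{proof}
Put $s=1-t$, $u=a-b$ and $w=(s-t)u$. For $x=te^a+se^b$ we have $x_1=ta+sb$, hence $y=te^{su}+se^{-tu}$. By \eqref{eq:L} and the equality $s^2-t^2=s-t$,
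$$L(y)=\frac t{1-su}+\frac s{1+tu}=\frac{1-w}{1-w-stu^2}.$$
Therefore
$$L(z)=\frac{stu^2}{1-w}=\frac{st}{(s-t)^2}\cdot\frac{w^2}{1-w}=\frac{st}{(s-t)^2}\,L(D(w)),$$
and we apply $L^{-1}$.
\end{proof}

\begin{thm}\label{thm:main}
The isomorphism $\Phi$ maps $\sigma(Y)\cap\A$ onto $\n\times\widehat M$. The complements of hyperplane sections $\sigma(Y)\cap g\A$, for $g\in G$, cover $\sigma(Y)$, and each of them is isomorphic to $\C^{\dim Y}\times\widehat M$.
\end{thm}

\begin{proof}
As $Y\cap\A$ is dense in $Y$, it follows from \eqref{eq:cell} that the points $te^a+(1-t)e^b$ with $t\ne\frac12$ are dense in $\sigma(Y)\cap\A$. For each such $t$ the linear map
$$(a,b)\mapsto\big(ta+(1-t)b,\ (1-2t)(a-b)\big)$$
is a bijection of $\n\times\n$. By Lemma \ref{lem:secant}, the image of our dense subset under $\Phi$ is thus the union of the sets $\n\times cD(\n)$, where $c$ runs over the values of $t(1-t)/(1-2t)^2$. This function is not constant, so its values are dense in $\C$. Taking closures gives the first statement.

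The intersection of the hyperplanes $gV_{\ge1}$ is a proper subrepresentation of $V$, hence zero. So the charts $g\A$ cover $\PP(V)$. Since $\sigma(Y)$ is stable under $G$, the element $g$ maps $\sigma(Y)\cap\A$ isomorphically onto $\sigma(Y)\cap g\A$.
\end{proof}

\begin{rem}\label{rem:compare}
Expanding $1/L(y)$ gives the homogeneous components of $z$:
$$z_d=\sum_{k\ge1}\ \sum_{\substack{d_1+\dots+d_k=d\\ d_i\ge2}}(-1)^{k-1}\binom{d}{d_1,\dots,d_k}^{-1}y_{d_1}\cdots y_{d_k}.$$
Written in a weight basis, $x\mapsto y$ and $y\mapsto z$ are the two triangular substitutions of \cite[Section 3.1]{MM15}, up to the sign of $z$. The compatibility constants of that paper record how basis vectors multiply in $V$. Its Lemmas 2.2, 2.5 and 2.6 express, respectively, associativity, $e^{a+b}=e^ae^b$ and $a^ia^j=a^{i+j}$.
\end{rem}

\subsection{The tangential variety}
The function $t(1-t)/(1-2t)^2$ takes every complex value except $-\frac14$. The missing value belongs to the tangent lines.

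\begin{prop}\label{prop:tangent}
The isomorphism $\Phi$ maps $\tau(Y)\cap\A$ onto $\n\times(-\frac14M)$.
\end{prop}

\begin{proof}
By \eqref{eq:cell}, the affine tangent space of $Y\cap\A$ at $e^a$ consists of the points $x=e^a(1+u)$ with $u\in\n$. As $a$ and $u$ vary, these points form a dense subset of $\tau(Y)\cap\A$. We have $x_1=a+u$ and $y=e^{-u}(1+u)$, so
$$L(y)=\sum_{j\ge0}(1-j)(-u)^j=\frac{1+2u}{(1+u)^2},\qquad L(z)=\frac{-u^2}{1+2u}=-\frac14L(D(-2u)).$$
Hence $\Phi(x)=(a+u,-\frac14D(-2u))$, and the pair $(a+u,-2u)$ is arbitrary in $\n\times\n$.
\end{proof}

\begin{cor}\label{cor:ideals}
In the coordinates $x$ on $\A$, the ideal of $Y\cap\A$ consists of the relations among the generalized determinants of all positive degrees. In the coordinates $(x_1,-4z)$:
\begin{itemize}
\item the ideal of $\tau(Y)\cap\A$ is generated by the polynomial relations among the generalized determinants of degree at least two;
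\item the ideal of $\sigma(Y)\cap\A$ is generated by those of these relations that are homogeneous.
\end{itemize}
\end{cor}

\begin{proof}
The first statement is \eqref{eq:cell}. In the coordinates $(x_1,-4z)$ the other two varieties are $\n\times M$ and $\n\times\widehat M$. A polynomial $F$ on $V_{\ge2}$ vanishes on $M$ exactly when $F\circ D=0$. It vanishes on $\widehat M$ exactly when $F(cD(a))=0$ for all $c$ and $a$, that is, when each of its homogeneous components vanishes on $M$.
\end{proof}

\end{document}
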